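\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}

\newtheorem*{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{ass}{Assumption}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\eh}{\mathrm{eh}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rrank}{rrank}
\DeclareMathOperator{\Spec}{Spec}
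\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Frac}{Frac}

\title{The Weil-étale special value formula for constructible sheaves via Dwork's trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be an order in a semi-simple $\QQ$-algebra and $F$ a constructible complex of $R$-modules on a variety over a finite field of characteristic $p$. A theorem of A.~Morin computes the leading terms of the non-commutative $L$-function of $F$ at integers $n\leq 0$ from Weil-étale cohomology. We give a short proof of it, which uses neither Witte's non-commutative trace formulas, nor the theorem of Emerton--Kisin, nor the $K$-theory of $p$-adic group rings. The $p$-part is reduced to affine space, where it follows from an identity between finite matrices.
\end{abstract}

\tableofcontents

\section{Introduction}

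\subsection{Context}
Lichtenbaum \cite{Lic} and Geisser \cite{Gei04,Gei06} related leading terms of zeta functions over finite fields to Euler characteristics of Weil-étale cohomology. Burns and Kakde \cite{BK} proved an equivariant formula at $s=0$ for Galois covers. Morin \cite{Mor} extended it to all integers $n\leq 0$ and to all constructible complexes over an order $R$ in a semi-simple $\QQ$-algebra $A$.

These formulas are equalities in $K_0(R,A)$, and the hard part is the component at the characteristic $p$. There the $L$-function differs from the rational function defined by Frobenius on $p$-adic étale cohomology. One has to show that the value of their quotient is a reduced norm from $K_1(R\otimes\ZZ_p)$. Morin deduces this from a theorem of Witte \cite{Wit16}. Witte's proof passes to group rings and uses induction theory, a vanishing result for $SK_1$ and the integral logarithm of \cite{CPT} to reach the commutative case. That case is the theorem of Emerton and Kisin \cite{EK}, which settled a conjecture of Katz. Burns and Kakde also go through the $K$-theory of group rings over Tate algebras. We know of no other proof of Morin's theorem.

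\subsection{Results}

\paragraph{Aim of the article} We prove the following statement directly. The notation is recalled in Section~\ref{sec:background}.

\begin{introthm}[Morin; see Theorem~\ref{thm:main}]
Let $X$ be separated of finite type over $\FF_q$, let $F$ be an $R$-constructible complex on $X$, and let $n\leq 0$. If the total cohomology of $C=R\Gamma_{\mathrm{W,c}}(X,F(n))$ is finitely generated, then $C$ is perfect over $R$, and
\[
\ord_{T=q^{-n}}L_X(F,T)=\sum_i(-1)^i\, i\,\rrank H^i(C)_\QQ,\qquad
\widehat{\delta}_R\bigl(L_X^*(F,q^{-n})\bigr)=-\chi(C).
\]
Under resolution of singularities, the same conclusions hold for Weil-eh cohomology.
\end{introthm}

\paragraph{The argument at $p$} In characteristic $p$, a variety can be stratified by finite étale covers of affine spaces. So it is enough to treat a locally constant sheaf on $\Aff^d$. Modulo $p^N$, such a sheaf is described by one matrix of polynomials, and Dwork's trace formula writes its $L$-function as an alternating product of characteristic polynomials of $2^d$ finite matrices. All but one of them are divisible by $p$, and the invertible part of the remaining one is Frobenius on étale cohomology. The quotient to be controlled is therefore made of factors $\Nrd(1-Tg)^{\pm1}$ with $g$ topologically nilpotent. Every matrix here is $R$-linear by construction. Hence $1-g$ itself provides the required class in $K_1(R\otimes\ZZ_p)$, and non-commutativity costs nothing.

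\paragraph{Relation to earlier work} The tools at $p$ are classical: Dwork's trace formula \cite{Dwo}, Katz's unit-root crystals \cite[§4.1]{Kat}, and Deligne's Artin--Schreier sequence for an extension by zero \cite[Fonctions $L$ mod $\ell^n$]{Del}. Emerton and Kisin already combine them, for commutative coefficients on open subsets of tori, after lifting the sheaf to a lisse one. They also record that Katz attributes the case of $\ZZ_p$-sheaves on affine space to Dwork. The covers of affine space are due to Kedlaya \cite{Ked} and Achinger \cite[§5]{Ach}. Our contribution is to use these covers to make the computation finite and explicit, and to run it over $R$. We obtain only the consequence of \cite{Wit16} that the theorem needs, not Witte's canonical class in $K_1$.

The prime-by-prime strategy and Lemma~\ref{lem:leading} come from \cite{BK} and \cite{Mor}, and Section~\ref{sec:properties} shortens arguments of \cite[§3]{Mor}. No result of those two papers is assumed. At $\ell\neq p$ only reduced norms matter, so Grothendieck's formula replaces \cite{Wit14}.

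\subsection{Overview}
Section~\ref{sec:background} states the theorem. Section~\ref{sec:properties} proves perfectness and the comparison with $\ell$-adic cohomology. Section~\ref{sec:local} compares the $L$-function with its cohomological counterpart, and contains the argument at $p$. Section~\ref{sec:leading} computes the leading term of that counterpart, and Section~\ref{sec:proof} concludes.

\section{Background and statement of the theorem}\label{sec:background}

Throughout, $k=\FF_q$ has characteristic $p$, $X$ is a separated $k$-scheme of finite type, and $n\leq0$. A bar denotes base change to $\bar k$, and $\phi$ is the geometric Frobenius. We fix an order $R$ in a finite-dimensional semi-simple $\QQ$-algebra $A$ with center $Z(A)$, and put $R_\ell=R\otimes\ZZ_\ell$, $A_\ell=A\otimes\QQ_\ell$. For a complex $M$ we write $M/m=M\otimes^L_\ZZ\ZZ/m$.

\subsection{\texorpdfstring{$L$}{L}-functions}
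Let $E$ be a field splitting $A$, and let $\rho$ run through the simple right $A\otimes E$-modules, so that $Z(A)\otimes E=\prod_\rho E$. For an endomorphism $g$ of a perfect complex $M$ over $R$ or $A$, put
\[
c(g\mid M)=\Nrd(1-Tg\mid M_\QQ)=\Bigl(\prod_i\det(1-Tg\mid\rho\otimes_AH^iM_\QQ)^{(-1)^i}\Bigr)_\rho .
\]
This is a rational function of $T$ over $Z(A)$. The reduced rank of an $A$-module $V$ is $\rrank V=(\dim_E\rho\otimes_AV)_\rho$, as in \cite[§2.6]{BF}. We use the same notation over $R_\ell$ and $A_\ell$, with $E\supset\QQ_\ell$.

We fix an $R$-constructible complex $F\in D^b_{\mathrm{ctf}}(X,R)$. It is represented by a bounded complex of flat constructible sheaves \cite[Rapport, 4.6]{Del}, that is, of sheaves which are locally constant with finitely generated projective stalks along a finite stratification. Its $L$-function is the product over closed points
\[
L_X(F,T)=\prod_x c(\phi_x\mid F_{\bar x})(T^{\deg x})^{-1}\in Z(A)[[T]].
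\]
We will see that it is rational. Its order $r$ at $z$ and its leading term $L^*_X(F,z)=\lim_{T\to z}(z-T)^{-r}L_X(F,T)$ are taken in each factor of $Z(A)$.

\begin{rmk}
The reduced rank written in \cite{Mor} is ours divided by the Schur indices. The order formula needs the present normalization: for $X=\Spec k$, $F=R$ and $A$ a quaternion division algebra, $L_X(F,T)=(1-T)^{-2}$.
\end{rmk}

\subsection{Weil-étale cohomology}
For an endomorphism $\theta$ of a complex $M$, define the complex $\fib(\theta\mid M)$ and a map $\beta$ of degree one on it by
\[
\fib(\theta\mid M)^i=M^i\oplus M^{i-1},\qquad \dd(a,b)=(\dd a,\theta a-\dd b),\qquad \beta(a,b)=(0,a).
\]
If $s:M'\to M$ is a quasi-isomorphism and $\theta s-s\theta'=\dd\eta+\eta\dd$, then
\begin{equation}\label{eq:change}
\fib(\theta'\mid M')\to\fib(\theta\mid M),\qquad (a,b)\mapsto(sa,sb+\eta a)
\end{equation}
is a quasi-isomorphism commuting with $\beta$.

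Put $F(0)=F$, and $F(n)=F\otimes^L\varinjlim_{p\nmid m}\mu_m^{\otimes n}[-1]$ for $n<0$. Fix a compactification $j:X\to Y$. Étale sheaves are pulled back to the eh-site of \cite{Gei06} without change of notation. The Weil-étale and Weil-eh complexes are
\begin{align*}
R\Gamma_{\mathrm{W,c}}(X,F(n))&=\fib\bigl(1-\phi\mid R\Gamma(\bar Y_\et,j_!F(n))\bigr),\\
R\Gamma_{\mathrm{Wh,c}}(X,F(n))&=\fib\bigl(1-\phi\mid R\Gamma(\bar Y_\eh,j_!F(n))\bigr).
\end{align*}
The second is independent of $Y$, by the sequence of an abstract blow-up \cite[Prop.~3.2]{Gei06}.

On cohomology, $\beta$ is the operator $\cup e$ of \cite{Mor}. Indeed, $\cup e$ is the connecting map for the self-extension of $\ZZ$ on which $\phi^{-1}$ acts by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and it sends a cocycle $(a,b)$ to $(0,\phi a)=(0,a)+\dd(0,b)$.

\begin{ass}[$\mathbf L_{F,n}$]
The abelian group $\bigoplus_iH^i_{\mathrm{W,c}}(X,F(n))$ is finitely generated.
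\end{ass}
\begin{ass}[$\mathbf R(d)$]
Over $\bar k$ and in dimension $\leq d$, resolution of singularities holds as in \cite[Def.~2.4]{Gei06}: integral varieties have resolutions, and every proper birational map to a smooth variety is dominated by a sequence of blow-ups with smooth centers.
\end{ass}

\subsection{The Euler characteristic and the special value theorem}\label{sec:euler}
Let $[-]$ be the universal determinant of perfect complexes over a ring \cite[§2]{BF}. It is functorial for quasi-isomorphisms, multiplicative in short exact sequences and trivialized on acyclic complexes. The automorphism group of the unit object $\mathbf 1$ is $K_1$ of the ring.

A perfect $R$-complex $C$ with a trivialization $\alpha:[C_\QQ]\simeq\mathbf 1$ has a class $\chi(C,\alpha)$ in $K_0(R,A)=\bigoplus_\ell K_0(R_\ell,A_\ell)$, whose components are obtained by base change. The boundary map $\partial:K_1(A_\ell)\to K_0(R_\ell,A_\ell)$ sends $\gamma$ to the class of $(\mathbf 1,\gamma)$. The reduced norm $K_1(A_\ell)\to Z(A_\ell)^\times$ is bijective \cite[45.3]{CR}, and $\delta_\ell=\partial\circ\Nrd^{-1}$ kills $\Nrd K_1(R_\ell)$. The extended boundary map $\widehat\delta_R:Z(A)^\times\to K_0(R,A)$ has components $\delta_\ell$ \cite[Lem.~9]{BF}.

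For $M$ perfect, the sequences $0\to M[-1]\to\fib(\theta\mid M)\to M\to0$ give a trivialization
\[
\varepsilon:[\fib(\theta\mid M)]\simeq[M[-1]]\,[M]\simeq[\fib(1\mid M)]\simeq\mathbf 1,
\]
as $\fib(1\mid M)$ is acyclic. The map \eqref{eq:change} induces $s$ on both ends of the sequence, so it preserves $\varepsilon$.

Let $C$ be the Weil-étale or the Weil-eh complex. By \cite[Cor.~5.2]{Gei04} and \cite[Thm.~5.2]{Gei06} there is an isomorphism
\begin{equation}\label{eq:split}
C_\QQ\simeq V\oplus V[-1]=\fib(0\mid V)\quad\text{commuting with $\beta$ on cohomology,}
\end{equation}
where $V$ is the étale, resp.\ eh, cohomology complex of $j_!F(n)_\QQ$ on $Y$. If $C$ is perfect, we transport $\varepsilon$ from $\fib(0\mid V)$ to a trivialization $\alpha$ of $[C_\QQ]$, and put $\chi(C)=\chi(C,\alpha)$. This is the class $\chi_{\mathrm W,X}(F(n))$, resp.\ $\chi_{\mathrm{Wh},X}(F(n))$, of \cite{Mor}.

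\emph{Any} isomorphism as in \eqref{eq:split}, with any $V$, gives the same $\alpha$, over $A$ or over $A_\ell$. Indeed, by semi-simplicity we may take the complexes $V$ with zero differential. Two choices then differ by a graded isomorphism commuting with $\beta$, and such a map has the form \eqref{eq:change}.

\begin{thm}[{\cite[Thm.~2.8]{Mor}}]\label{thm:main}
Suppose that $C=R\Gamma_{\mathrm{W,c}}(X,F(n))$ and $\mathbf L_{F,n}$ holds, or that $C=R\Gamma_{\mathrm{Wh,c}}(X,F(n))$ and $\mathbf R(\dim X)$ holds. Then $C$ is perfect over $R$, and
\begin{gather*}
\ord_{T=q^{-n}}L_X(F,T)=\sum_i(-1)^i\,i\,\rrank H^i(C)_\QQ,\\
\widehat\delta_R\bigl(L^*_X(F,q^{-n})\bigr)=-\chi(C)\quad\text{in }K_0(R,A).
\end{gather*}
\end{thm}

\section{Finiteness properties}\label{sec:properties}

We use two standard facts on torsion coefficients, $p$-torsion included.
\begin{itemize}
\item The complex $R\Gamma_c(\bar X,F/m)$ is perfect over $R/m$, has Tor-amplitude in an interval independent of $m$, and commutes with derived change of coefficients \cite[Rapport, §4]{Del}.
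\item Étale and eh cohomology agree on constructible torsion sheaves \cite[Thm.~3.6]{Gei06}. (The proof there, by proper base change, applies to sheaves on any $\bar Y$.)
\end{itemize}

\subsection{Perfectness and \texorpdfstring{$\ell$}{l}-adic cohomology}

\begin{lem}\label{lem:perfect}
Let $B$ be $R$ or $R_\ell$, and let $D$ be a complex of $B$-modules with finitely generated total cohomology. Let $J$ be a finite interval such that $D/r$ has Tor-amplitude in $J$ over $B/r$ for every prime $r$. Then $D$ is perfect, with Tor-amplitude in $J$.
\end{lem}
\begin{proof}
As $B$ is noetherian, it suffices to show $H^i(N\otimes^L_BD)=0$ for $i\notin J$ and $N$ a finitely generated right $B$-module. If a prime kills $N$, this is the hypothesis. If $N$ is torsion-free, the group is finitely generated over $\ZZ$, resp.\ $\ZZ_\ell$, and its reduction modulo any prime $r$ embeds in $H^i(N/r\otimes^L_BD)=0$. So it vanishes. Every $N$ is a finite iterated extension of modules of these two kinds.
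\end{proof}

For every prime $\ell$, put $M_\ell=R\varprojlim_mR\Gamma_c(\bar X,F/\ell^m)$. Its cohomology groups are pro-$\ell$ groups, finite modulo $\ell$, and almost all zero. So they are finitely generated over $\ZZ_\ell$, and $M_\ell$ is perfect over $R_\ell$ by the lemma. In view of \eqref{eq:change}, we may represent $(M_\ell,\phi)$ by a bounded complex of finitely generated projective modules with an endomorphism.

\begin{prop}\label{prop:model}
Let $C$ be the Weil-étale or the Weil-eh complex, and suppose that its total cohomology is finitely generated. Then $C$ is perfect over $R$, and for every prime $\ell$ there is an isomorphism commuting with $\beta$
\[
C\otimes\ZZ_\ell\simeq\fib(1-q^{-n}\phi\mid M_\ell).
\]
\end{prop}
\begin{proof}
By finite generation, $C\otimes\ZZ_\ell=R\varprojlim C/\ell^m$, which is the fiber of $1-\phi$ on $R\varprojlim R\Gamma_c(\bar X,F(n)/\ell^m)$. This gives the isomorphism for $n=0$.

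Let $n<0$. If $\ell\neq p$, then $F(n)/\ell^m=F\otimes^L\mu_{\ell^m}^{\otimes n}$, and a generator of $\ZZ_\ell(1)(\bar k)$ identifies the limit with $M_\ell$ and its Frobenius with $q^{-n}\phi$. If $\ell=p$, both sides vanish, because $F(n)/p=0$ and $1-q^{-n}\phi\equiv1\bmod p$.

In particular the Tor-amplitude of $C/\ell$ is bounded independently of $\ell$, and Lemma~\ref{lem:perfect} applies.
\end{proof}

\subsection{Finite generation of Weil-eh cohomology}
This subsection is needed only for the Weil-eh case. The first lemma is used implicitly in \cite[§3.1]{Mor}; we include a proof.

\begin{lem}\label{lem:eh}
Let $f:Y'\to Y$ be a finite morphism of separated $\bar k$-schemes of finite type and $G$ an étale sheaf on $Y'$. Then $R\Gamma(Y_\eh,f_*G)\simeq R\Gamma(Y'_\eh,G)$.
\end{lem}
\begin{proof}
For $S$ of finite type over $Y'$, let $\mathcal K(S)$ be the cone of $R\Gamma(S_\et,G)\to R\Gamma(S_\eh,G)$. Extend $\mathcal K$ to all affine schemes over $Y'$ by filtered colimits. A presheaf has zero eh-sheafification if and only if it vanishes on all strictly henselian valuation rings $O$ \cite[Thms.~2.3, 2.6]{GK}. Thus $\mathcal K(O)=0$. Moreover $R\Gamma(S_\et,f_*G)=R\Gamma((S\times_YY')_\et,G)$ for $S$ over $Y$, so the lemma follows if $\mathcal K(\Spec O\times_YY')=0$ for all such $O$ over $Y$. Each $O$ is a filtered union of strictly henselian valuation rings of finite rank. We therefore show, by induction on the rank of $O$, that $\mathcal K(B)=0$ whenever $B$ is integral over $O$.

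Both cohomologies ignore nilpotents and have Mayer--Vietoris sequences for finite abstract blow-ups. For eh-cohomology this is \cite[Prop.~3.2]{Gei06}, and for étale cohomology it is checked on stalks, finite direct images being exact. In the limit we get $\mathcal K(B)=\mathcal K(B')$ whenever $B\to B'$ is integral, $B[1/t]=B'[1/t]$ and $\mathcal K(B/tB)=\mathcal K(B'/tB')=0$.

We may assume $B$ reduced and finite over $O$. The integral closure $B'$ of $O$ in $B\otimes_O\Frac O$ is a finite product of strictly henselian valuation rings, so $\mathcal K(B')=0$. In rank zero, $B=B'$. Otherwise take $t\neq0$ in the height one prime $\mathfrak p$ of $O$. Then $B[1/t]=B'[1/t]$, while $(B/tB)_{\mathrm{red}}$ and $(B'/tB')_{\mathrm{red}}$ are integral over $O/\mathfrak p$, which has smaller rank. So $\mathcal K(B)=0$.
\end{proof}

\begin{prop}\label{prop:eh}
Under $\mathbf R(\dim X)$, the total cohomology of $R\Gamma_{\mathrm{Wh,c}}(X,F(n))$ is finitely generated.
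\end{prop}
\begin{proof}
It suffices to treat $\mathcal H(X,G)=\bigoplus_iH^i_{\mathrm{Wh,c}}(X,G(n))$ for a $\ZZ$-constructible sheaf $G$. We use induction on $\dim X$. By Lemma~\ref{lem:eh} and Zariski's main theorem, $\mathcal H(X',G')=\mathcal H(X,f_!G')$ for $f:X'\to X$ quasi-finite. The resulting localization sequence shows that the claim for $X$ is equivalent to the claim for a dense open subset.

So we may assume that $X$ is smooth and connected, and that $G$ becomes constant on a finite étale cover $\pi:X'\to X$. Over $\bar k$, the variety $X'$ has a smooth projective model (projectivity comes from Chow's lemma and the second half of $\mathbf R(\dim X)$). After extending the constants of $X'$ and shrinking $X$, we may thus assume that $X'$ is dense and open in a smooth projective $k$-scheme $Y'$.

On $Y'$, the Weil-eh and Weil-étale cohomology of $\ZZ(n)$ agree \cite[Thm.~4.3]{Gei06}. The latter is finitely generated, by \cite[Thm.~3.2]{Lic} for $n=0$, and by the finiteness of $H^*(Y'_\et,\varinjlim\mu_m^{\otimes n})$ for $n<0$ \cite[Thm.~2]{CSS}. Hence $\mathcal H(X',\ZZ)$ is finitely generated, and so is $\mathcal H(X',\pi^*G)=\mathcal H(X,\pi_*\pi^*G)$.

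By the trace map, multiplication by $m=\deg\pi$ on $\mathcal H(X,G)$ factors through this group, so its image is finitely generated. Its kernel is a quotient of the finite group $\mathcal H(X,G/m)$.
\end{proof}

\section{Comparison with the cohomological \texorpdfstring{$L$}{L}-function}\label{sec:local}

Put $\xi_\ell(T)=c(\phi\mid M_\ell)^{-1}$. This section proves the following.

\begin{thm}\label{thm:compare}
The series $L_X(F,T)$ is rational. For every prime $\ell$, the quotient $L_X(F,T)/\xi_\ell(T)$ has neither a zero nor a pole at $q^{-n}$, and its value there lies in $\Nrd K_1(R_\ell)$.
\end{thm}

\subsection{The case \texorpdfstring{$\ell\neq p$}{l different from p}}
Take $E$ finite over $\QQ_\ell$, and choose an $R$-stable $\mathcal O_E$-lattice $\rho^\circ$ in each $\rho$. The complexes $\rho^\circ/\ell^m\otimes^L_RF$ form a constructible $\mathcal O_E$-adic complex with stalks $\rho^\circ\otimes^L_RF_{\bar x}$ and compactly supported cohomology $\rho^\circ\otimes^L_{R_\ell}M_\ell$. By Grothendieck's formula \cite[Rapport, §3]{Del}, its $L$-function is the inverse characteristic function of $\phi$ on that cohomology. This is the $\rho$-component of the equality
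\[
L_X(F,T)=\xi_\ell(T).
\]
A power series over a field which satisfies a linear recurrence over an extension satisfies one over the field itself. So $L_X(F,T)$ is rational over $Z(A)$.

\subsection{Two lemmas on affine space}

\begin{lem}[Kedlaya, Achinger]\label{lem:cover}
An affine scheme $\Spec S$ with an étale map $(z_1,\dots,z_d)$ to $\Aff^d_{\FF_p}$ has a finite étale map to $\Aff^d_{\FF_p}$.
\end{lem}
\begin{proof}
By Noether normalization, $S$ is generated by finitely many elements $s_j$ as a module over some $\FF_p[y_1,\dots,y_d]$. Write $z_is_j=\sum_la_{ijl}(y)s_l$, choose $e\geq1$ with $p^e>\deg a_{ijl}$ for all indices, and put $x_i=z_i+y_i^{p^e}$. The map $(x_1,\dots,x_d)$ is étale because $\dd x_i=\dd z_i$. The relations $y_i^{p^e}s_j=x_is_j-\sum_la_{ijl}(y)s_l$ lower the degree in $y$. Hence the $y^us_j$ with all $u_i<p^e$ generate $S$ over $\FF_p[x_1,\dots,x_d]$.
\end{proof}

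Let $\WW$ be the ring of Witt vectors of $\bar\FF_p$, with Frobenius $\sigma$ and Teichmüller lift $a\mapsto[a]$. Until the end of the section, $E$ is a finite extension of $\WW[1/p]$ splitting $A$.

Let $P$ be a finite free $R_p$-module, and let $h=\sum_wh_wx^w\in\End_{R_p}(P)[x_1,\dots,x_d]$, with $h_w=0$ for $w\notin\NN^d$. Put
\[
h^{(s)}(x)=h(x)\,h(x^p)\cdots h(x^{p^{s-1}}).
\]
Fix $m\geq1$ with $(p-1)m>\deg h$. Write $|u|=\sum u_i$ and $\supp u=\{i:u_i\neq0\}$. For $I\subset\{1,\dots,d\}$, define
\[
\Sigma_I=\{u\in\NN^d: |u|<m,\ I\subset\supp u\},\qquad B_I=(h_{pu-v})_{v,u\in\Sigma_I}\in\End_{R_p}(P^{\Sigma_I}).
\]

\begin{lem}[Dwork's trace formula]\label{lem:dwork}
With $a$ running through the closed points of $\Aff^d_{\FF_p}$,
\[
\prod_a c\bigl(h^{(\deg a)}([a])\bigr)(T^{\deg a})=\prod_I c\bigl(p^{d-|I|}B_I\bigr)^{(-1)^{|I|}}.
\]
\end{lem}
\begin{proof}
Apply $\rho\otimes-$, so that the $h_w$ become matrices over $E$. Replacing $a$ by $a^p$ permutes the factors of $h^{(\deg a)}([a])$ cyclically, so the left side is well defined. Taking logarithms, we must show for $s\geq1$ that
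\[
\sum_{a\in\FF_{p^s}^d}\Tr h^{(s)}([a])=\sum_I(-1)^{|I|}p^{s(d-|I|)}\Tr B_I^s .
\]
The sum $\sum_a[a]^w$ vanishes unless $w=(p^s-1)u$ with $u\in\NN^d$. In that case it equals
\[
\prod_i(p^s-1_{u_i\neq0})=\sum_{I\subset\supp u}(-1)^{|I|}p^{s(d-|I|)}.
\]
So it suffices to show that $\Tr B_I^s$ is the sum of the $\Tr(h_{w_0}\cdots h_{w_{s-1}})$ over all $(w_j)$ with $\sum_jp^jw_j=(p^s-1)u_0$, $u_0\in\NN^d$ and $I\subset\supp u_0$.

By definition, $\Tr B_I^s$ is the sum of these traces over all $(u_j)_{j\in\ZZ/s}$ in $\Sigma_I$, with $w_j=pu_{j+1}-u_j$. This linear system is equivalent to $(p^s-1)u_j=\sum_{i=0}^{s-1}p^iw_{i+j}$. Only $w_j\in\NN^d$ with $|w_j|\leq\deg h$ contribute. For those, the solutions $u_j$ are non-negative, have a common support and satisfy $|u_j|<m$. They are all integral once $u_0$ is, since $u_j=pu_{j+1}-w_j$. The two sums therefore have the same terms.
\end{proof}

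\subsection{The case \texorpdfstring{$\ell=p$}{l=p}}
Put $\oo=\prod_\rho\mathcal O_E$ and $\WW_N=\WW/p^N$. Let $g$ be an endomorphism of a finitely generated projective module $P$ over $R_p$ or $R\otimes\WW$. Computing determinants on $R$-stable lattices $\rho^\circ\subset\rho$ shows that
\begin{equation}\label{eq:cong}
c(g\mid P)\in\oo[T],\text{ and its class modulo $p^N$ depends only on }(P,g)\otimes\WW_N .
\end{equation}

Let $\oo\langle T\rangle\subset\oo[[T]]$ be the ring of series which are polynomials modulo each $p^N$. Consider the group
\[
\mathcal U=\{Q\in\oo\langle T\rangle^\times: Q(z)\in\Nrd K_1(R_p)\text{ for all }z\in\ZZ_p\}.
\]
It has two properties.
\begin{enumerate}
\item[(U1)] \emph{If $P$ is a finitely generated projective $R_p$-module and $g$ is topologically nilpotent, then $c(g\mid P)\in\mathcal U$.} Indeed, $c(g\mid P)$ is a polynomial congruent to $1$ modulo the radical of $\oo$, and its value at $z$ is the reduced norm of the automorphism $1-zg$ of $P$.
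\item[(U2)] \emph{If $Q\in\oo[[T]]$ is congruent modulo each $p^N$ to some $Q_N\in\mathcal U$, then $Q\in\mathcal U$.} Indeed, $Q^{\pm1}\in\oo\langle T\rangle$ and $Q(z)=\lim Q_N(z)$. The group $\Nrd K_1(R_p)$ is closed, since it is the image of the compact group $R_p^\times$ \cite[40.31]{CR}.
\end{enumerate}

\begin{prop}\label{prop:p}
If $k=\FF_p$, then $Q(X,F):=L_X(F,T)/\xi_p(T)$ belongs to $\mathcal U$.
\end{prop}
\begin{proof}
\emph{Step 1: reduction to affine space.} The series $Q$ is multiplicative in exact triangles, and $Q(X',F')=Q(X,f_!F')$ for $f:X'\to X$ quasi-finite. So we may assume that $X$ is reduced and that $F$ is a flat constructible sheaf. By noetherian induction we may replace $X$ by any non-empty open subset. Then $F$ is locally constant and, by Lemma~\ref{lem:cover}, $X$ is finite étale over some $\Aff^d$. Pushing forward, we reach the case where $X=\Aff^d$ and $F$ is locally constant with finitely generated projective stalks.

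Fix $N\geq1$ and put $G=F/p^N$, $\Lambda=R/p^N$. By (U2) it suffices to find an element of $\mathcal U$ congruent to $Q(X,F)$ modulo $p^N$.

\medskip
\emph{Step 2: the matrix of the sheaf.} View the structure sheaf $\mathscr O$ of $\PP^d_{\ZZ/p^N}$ as a sheaf on the étale site of $\PP^d_{\FF_p}$. Raising the coordinates to the $p$-th power lifts Frobenius, and this lift extends uniquely to étale schemes over $\PP^d_{\ZZ/p^N}$. We get a ring endomorphism $\sigma$ of $\mathscr O$. By the Artin--Schreier sequence and induction on $N$, the map $1-\sigma$ is surjective with kernel $\ZZ/p^N$.

By étale descent, $G\otimes\mathscr O$ is the sheaf attached to a module $D$ over $S=(\ZZ/p^N)[x_1,\dots,x_d]$. Let $S'$ be a finite étale cover of $S$ on which $G$ is constant, with value $G_0$. Then $D\otimes_SS'=G_0\otimes S'$ is finitely generated projective over $\Lambda\otimes S$. So is $D$, because $S$ is a direct summand of the $S$-module $S'$. Choose a complement, so that on $\Aff^d$
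\begin{equation}\label{eq:complement}
P\otimes\mathscr O=(G\otimes\mathscr O)\oplus\mathscr D'
\end{equation}
with $P$ finite free over $R_p$. The endomorphism $\Phi=(1\otimes\sigma)\oplus0$ of the right side is $\Lambda$-linear and $\sigma$-semilinear. On the left side it therefore reads $\Phi=h\sigma$ for a polynomial $h$, which we lift arbitrarily to $\End_{R_p}(P)[x_1,\dots,x_d]$. The map $1-\Phi$ is surjective with kernel $G$. Let $m$, $\Sigma_I$ and $B_I$ be attached to $h$ as above, and omit the index when $I=\{1,\dots,d\}$.

\medskip
\emph{Step 3: the Euler factors.} Let $a\in\FF_{p^s}^d$ have degree $s$. Evaluation at $[a]$ is a map $\mathscr O_{\bar a}\to\WW_N$ commuting with $\sigma$ and with the Galois group of $\FF_{p^s}$. It turns \eqref{eq:complement} into a Galois-equivariant decomposition
\[
P\otimes\WW_N=(G_{\bar a}\otimes\WW_N)\oplus D'_a,
\]
in which $\Phi^s=h^{(s)}([a])\sigma^s$ is $(1\otimes\sigma^s)\oplus0$. The geometric Frobenius acts by $\sigma^{-s}$ on the left, and by $\phi_a\otimes\sigma^{-s}$ on the first summand. Composing the two operators gives $h^{(s)}([a])=(\phi_a\otimes1)\oplus0$. By \eqref{eq:cong} and Lemma~\ref{lem:dwork},
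\begin{equation}\label{eq:L}
L_X(F,T)^{-1}\equiv\prod_Ic\bigl(p^{d-|I|}B_I\bigr)^{(-1)^{|I|}}\pmod{p^N}.
\end{equation}

\medskip
\emph{Step 4: the cohomology.} Let $\mathscr I\subset\mathscr O$ be the ideal of the hyperplane at infinity, locally generated by some $t=1/x_i$, and put $\mathscr M=P\otimes\mathscr I^m$. We have $\Phi(t^my)=t^mh'\sigma(y)$, where $h'=t^{(p-1)m}h$ is regular and divisible by $t$. So $\Phi$ extends to $\mathscr M$.

On the stalks at infinity, $1-\Phi$ is bijective. By flatness it suffices to see this modulo $p$. There $y\mapsto y-h'\sigma(y)$ is an étale self-map of an affine space over a strictly henselian ring, and it is the identity on the closed fiber, so Hensel's lemma applies. With $j:\Aff^d\to\PP^d$ we obtain an exact sequence
\begin{equation}\label{eq:AS}
0\to j_!G\to\mathscr M\xrightarrow{1-\Phi}\mathscr M\to0 .
\end{equation}

The cohomology of $\mathscr I^m\simeq\mathscr O(-m)$ sits in degree $d$. The Čech classes of the $x^{-u}$, $u\in\Sigma$, form a basis, and the other monomials have class zero. Hence $R\Gamma(\bar\PP^d,\mathscr M)=(P^\Sigma\otimes\WW_N)[-d]$. Since $\Phi(yx^{-u})=\sum_vh_{pu-v}\sigma(y)x^{-v}$, the map $\Phi$ acts on it as $B\otimes\sigma$.

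By Fitting's lemma, $P^\Sigma=P_0\oplus P_1$ as $R_p$-modules, with $B$ topologically nilpotent on $P_0$ and invertible on $P_1$. On $P_0\otimes\WW_N$, the map $1-B\otimes\sigma$ is bijective. By Lang's theorem, a bijective $\sigma$-semilinear endomorphism of a finite free $\WW_N$-module fixes a basis \cite[Prop.~4.1.1]{Kat}. So on $P_1\otimes\WW_N$ the map $1-B\otimes\sigma$ is surjective, and its kernel $H$ satisfies $H\otimes\WW_N=P_1\otimes\WW_N$. On $H$, the geometric Frobenius $1\otimes\sigma^{-1}$ equals $B\otimes1$. Moreover $H$ is projective over $\Lambda$, because $\WW_N$ is free over $\ZZ/p^N$.

By \eqref{eq:AS} we have $M_p/p^N=H[-d]$. Lemma~\ref{lem:perfect} then shows that $M_p[d]$ is a projective module, and $(M_p[d],\phi)\otimes\WW_N\simeq(P_1,B)\otimes\WW_N$. By \eqref{eq:cong},
\begin{equation}\label{eq:xi}
\xi_p(T)^{-1}\equiv c(B\mid P_1)^{(-1)^d}\pmod{p^N}.
\end{equation}
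Dividing \eqref{eq:L} by \eqref{eq:xi} gives
\[
Q(X,F)^{-1}\equiv c(B\mid P_0)^{(-1)^d}\prod_{|I|<d}c\bigl(p^{d-|I|}B_I\bigr)^{(-1)^{|I|}}\pmod{p^N},
\]
and every factor on the right lies in $\mathcal U$ by (U1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare} for $\ell=p$]
Let $q=p^\nu$. Viewing $X$ over $\FF_p$ multiplies the degrees of points by $\nu$ and replaces $M_p$ by the induced Galois module. It thus replaces $T$ by $T^\nu$ in both $L_X(F,T)$ and $\xi_p(T)$. Since $q^{-n}=(p^{-n})^\nu$, we may assume $k=\FF_p$.

Write a component $Q_\rho$ of $Q(X,F)$ as a quotient $f_1/f_2$ of coprime polynomials. The identity $f_2Q_\rho=f_1$ can be evaluated at $z=p^{-n}\in\ZZ_p$, where $Q_\rho$ converges to a unit. So neither $f_1$ nor $f_2$ vanishes at $z$, and $f_1(z)/f_2(z)=Q_\rho(z)$. We conclude by Proposition~\ref{prop:p}.
\end{proof}

\section{Leading terms of cohomological \texorpdfstring{$L$}{L}-functions}\label{sec:leading}

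The next lemma is the form of \cite[Prop.~3.2]{BK} and \cite[Thm.~6.2]{Mor} that we need. As in \cite{Mor}, the proof compares $\alpha$ with $\varepsilon$.

\begin{lem}\label{lem:leading}
Let $g$ be an endomorphism of a bounded complex $M$ of finitely generated projective $R_\ell$-modules. Put $C=\fib(1-g\mid M)$ and $\xi=c(g\mid M)^{-1}$. Suppose that $C_\QQ$ admits an isomorphism as in \eqref{eq:split}, and let $\alpha$ be the resulting trivialization. Then
\[
\ord_{T=1}\xi=\sum_i(-1)^i\,i\,\rrank H^i(C)_\QQ,\qquad\delta_\ell(\xi^*(1))=-\chi(C,\alpha).
\]
\end{lem}
\begin{proof}
The trivialization $\varepsilon$ of $[C]$ is defined over $R_\ell$, so $\chi(C,\alpha)=\partial(\alpha\varepsilon^{-1})$. The second formula will thus follow from $\Nrd(\alpha\varepsilon^{-1})=\xi^*(1)^{-1}$. This equality and the order formula involve only $M_\QQ$. As $A_\ell$ is semi-simple, \eqref{eq:change} allows us to replace $M$ by $H^*(M_\QQ)$ with zero differential.

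Put $\theta=1-g$. Now $H^iC=\ker(\theta\mid M^i)\oplus\operatorname{coker}(\theta\mid M^{i-1})$, and $\beta$ is the natural map from the kernel to the cokernel. By \eqref{eq:split}, the complex $(H^*C,\beta)$ is acyclic, so this map is bijective. Hence $M=V\oplus M'$, where $V=\ker\theta$ and $\theta$ is invertible on $M'=\operatorname{im}\theta$. With $r_i=\rrank V^i$ we get
\[
\xi=(1-T)^{-\sum(-1)^ir_i}\,c(g\mid M')^{-1}.
\]
As $\rrank H^iC=r_i+r_{i-1}$, this gives the order formula. It also gives $\xi^*(1)^{-1}=\Nrd(\theta\mid M')$.

By §\ref{sec:euler}, we may compute $\alpha$ from the decomposition $C=\fib(0\mid V)\oplus\fib(\theta\mid M')$. On the first summand, $\alpha=\varepsilon$. On the second, $\alpha$ is the trivialization of an acyclic complex, so it is respected by the isomorphism
\[
\fib(\theta\mid M')\to\fib(1\mid M'),\qquad(a,b)\mapsto(\theta a,b).
\]
By the definition of $\varepsilon$, this says that $\alpha\varepsilon^{-1}$ is the class of $(\theta\mid M')$ in $K_1(A_\ell)$.
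\end{proof}

\section{Proof of the theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The total cohomology of $C$ is finitely generated, by $\mathbf L_{F,n}$ or by Proposition~\ref{prop:eh}. So $C$ is perfect, and $C\otimes\ZZ_\ell\simeq\fib(1-q^{-n}\phi\mid M_\ell)$ compatibly with $\beta$ for every prime $\ell$ (Proposition~\ref{prop:model}).

Apply Lemma~\ref{lem:leading} to $M_\ell$, $g=q^{-n}\phi$ and the base change of \eqref{eq:split}. The function in that lemma is $\xi(T)=\xi_\ell(q^{-n}T)$. By Theorem~\ref{thm:compare}, its order at $1$ is the order of $L_X(F,T)$ at $q^{-n}$. This proves the order formula.

We have $\xi^*(1)=\xi_\ell^*(q^{-n})$. This is clear for $n=0$, and for $n<0$ it holds because $C_\QQ=0$, so that the order is zero. Since $\delta_\ell$ kills $\Nrd K_1(R_\ell)$, Theorem~\ref{thm:compare} and Lemma~\ref{lem:leading} give
\[
\delta_\ell\bigl(L_X^*(F,q^{-n})\bigr)=\delta_\ell\bigl(\xi_\ell^*(q^{-n})\bigr)=-\chi(C\otimes\ZZ_\ell,\alpha)
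\]
for every $\ell$. These are the components of the equality $\widehat\delta_R(L_X^*(F,q^{-n}))=-\chi(C)$.
\end{proof}

\end{document}
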